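\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}

\title{The total coordinate ring and Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a normal variety whose divisor class group is free of finite rank. Its total coordinate ring, or Cox ring,
\[
{\rm TC}(X)=\bigoplus_{\overline D\in\cl(X)}H^0(X,\calo_X(D)),
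\]
collects the sections of all divisor classes in one graded ring (Definition~\ref{tcr}). For a smooth complete toric variety it is a polynomial ring \cite{Cox}. In general it need not be Noetherian, but it always has unique factorization. Elizondo, Kurano and Watanabe deduced this from the theorem below \cite[Theorem~1.1]{EKW}, of which we give a short and elementary proof.

We write $Q(\ )$ for the field of fractions, and a bar for the class of a divisor.

\begin{Theorem}\label{main}
Consider Weil divisors $D_1,\ldots,D_r$ on a connected normal Noetherian scheme $X$ with function field $K$. For $n\in\Z^r$ write $D(n)=\sum_in_iD_i$ and $t^n=t_1^{n_1}\cdots t_r^{n_r}$, and put
\[
R=\bigoplus_{n\in\Z^r}H^0\bigl(X,\calo_X(D(n))\bigr)\,t^n
\ \subset\ S=K[t_1^{\pm1},\ldots,t_r^{\pm1}].
\]
\begin{enumerate}
\item The ring $R$ is a Krull domain.
\item If $Q(R)=Q(S)$, there is a natural surjection
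\[
\varphi:\cl(X)/\langle\overline D_1,\ldots,\overline D_r\rangle\longrightarrow\cl(R).
\]
\item If some $D(n)$ is ample, then $Q(R)=Q(S)$ and $\varphi$ is bijective.
\end{enumerate}
\end{Theorem}

The map $\varphi$ is that of \cite{EKW}. A prime divisor $F$ goes to the class of the prime ideal
\begin{equation}\label{PF}
P_F=\bigoplus_{n\in\Z^r}H^0\bigl(X,\calo_X(D(n)-F)\bigr)\,t^n
\end{equation}
if this ideal has height one, and to $0$ otherwise. We do not assume that $X$ is separated. If it is not, several prime divisors may share one ideal $P_F$ of height one, and then all but a chosen one of them are sent to $0$. This proviso is not mentioned in \cite{EKW}, but Example~\ref{double} shows that it is needed. It never applies in case (3).

\begin{Corollary}\label{ufd}
If $\overline D_1,\ldots,\overline D_r$ generate $\cl(X)$, then $R$ is factorial. In particular, total coordinate rings are factorial.
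\end{Corollary}

Let us describe the earlier proofs. The one in \cite{EKW} attaches a Noetherian graded ring $R_F$ to each $F$ and sorts its primes of height one into homogeneous and non-homogeneous ones. It then quotes the theorem that homogeneous divisors compute the class group of a graded Krull domain (see \cite{Sam,And}). For (3) it determines the localizations $R_{P_F}$ by a calculation with homogeneous fractions. The variants in \cite{Kur,AEK} build on this method. For varieties, the factoriality of ${\rm TC}(X)$ is due independently to Berchtold and Hausen \cite{BH}; geometric treatments through torus actions are in \cite{ADHL,Has}. Arzhantsev \cite{Arz} observed that homogeneous elements factor uniquely because effective divisors do, and reached the other elements by linearizing line bundles on the universal torsor. Bechtold \cite{Bec} developed valuations defined on homogeneous elements, and for affine $X$ he proved the analogue of (3) for the graded class group.

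Our proof has no passage from homogeneous to arbitrary elements. We attach to \emph{every} non-zero $f\in S$ the pair
\[
d(f)=(\text{content of $f$},\ \text{divisor of $f$ in $S$})\in\Div(X)\oplus\Div(S),
\]
which is additive in products by Gauss's lemma. The ring $R$ is defined by $d\geq0$, and this is (1). The cokernel of $d$ is $\cl(X)/\langle\overline D_1,\ldots,\overline D_r\rangle$, and $\varphi$ just forgets the superfluous coordinates of $d$; this is (2). An ample divisor shows that no coordinate is superfluous, and this is (3). So the rings $R_F$, the theorem on graded class groups and the calculation with homogeneous fractions all disappear. Apart from basic facts on divisors, we quote only that $S$ is factorial.

Several ingredients are borrowed. Our valuations $w_F$ are those of the local rings $(R_F)_{\alpha_FR_F}$ in \cite{EKW}, where ampleness is also used to find a section with a prescribed pole. On monomials they agree with the graded valuations of \cite{Bec}. The computation of the cokernel is the argument behind Nagata's factoriality criterion \cite{Nag,Sam}. Studying a ring through a map such as $d$ is the classical method of divisor theories \cite[Chapter~3]{BS}.

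Section~\ref{proof} contains the proofs, and Section~\ref{examples} gives three examples.

\section{The total coordinate ring}\label{proof}

We fix the terminology, recall one classical lemma, and then prove Theorem~\ref{main}.

\begin{Definition}\label{tcr}
Let $\Div(X)$ be the free abelian group on the prime divisors of $X$. For $E\in\Div(X)$ we identify $H^0(X,\calo_X(E))$ with
\[
\{a\in K^\times\mid \dv_X(a)+E\geq0\}\cup\{0\}.
\]
When $\overline D_1,\ldots,\overline D_r$ form a basis of $\cl(X)$, the ring $R$ of Theorem~\ref{main} is the \emph{total coordinate ring} ${\rm TC}(X)$.
\end{Definition}

All valuations below have value group $\Z$. A domain $R$ is a \emph{Krull domain} if $R=\bigcap_{j\in J}V_j$, where the $V_j$ are the rings of valuations $w_j$ of $Q(R)$, and each $f\neq0$ has $w_j(f)=0$ for all but finitely many $j$. Given such a family, call $j$ a \emph{pole} of $f$ if $w_j(f)<0$. Put $P_j=\{x\in R\mid w_j(x)>0\}$, and call $j$ \emph{essential} if $R_{P_j}=V_j$.

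The next lemma is a textbook fact (cf.\ \cite[Theorem~12.3]{Mat}), which \cite{EKW} also uses. We include a proof for completeness.

\begin{Lemma}\label{krull}
In this situation,
\begin{enumerate}
\item[(a)] every $f\in Q(R)\setminus R$ has an essential pole;
\item[(b)] the primes of height one of $R$ are the $P_j$ with $j$ essential.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose $g\in fR\setminus R$ with the least sum of pole orders. Let $j$ be a pole of $g$, and hence of $f$. Multiplication by an element of $P_j$ lowers that sum, so $gP_j\subset R$. Write any $h\in V_j$ as $x/y$ with $x,y\in R$ and $w_j(y)$ least. If $y\in P_j$, then $x\in P_j$ too, and $h=gx/gy$ contradicts the choice of $y$. Hence $V_j\subset R_{P_j}$, and the reverse inclusion is clear.

(b) If $j$ is essential, $P_j$ has height $\dim V_j=1$. Conversely, let $P$ have height one, and take $0\neq y\in P$. If $P$ is no essential $P_j$, then it contains none. For each of the finitely many essential $j$ with $w_j(y)>0$, pick $x_j\in P_j\setminus P$. Then $x=\prod x_j^{w_j(y)}$ is not in $P$, whereas $x/y\in R$ by (a). This is a contradiction.
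\end{proof}

As usual, $\Div(R)$ is the free abelian group on the primes $P$ of height one. The valuations of the rings $R_P$ define $\dv_R:Q(R)^\times\to\Div(R)$, whose cokernel is $\cl(R)$.

\medskip

We return to the notation of Theorem~\ref{main} and put $L=Q(S)$. The ring $S$ is factorial, and its units are the \emph{monomials} $at^n$ with $a\in K^\times$. Let $J$ be the standard basis of $\Div(X)\oplus\Div(S)$. It consists of the prime divisors $F$ of $X$ and the ideals $(p)$ generated by prime elements of $S$.

\begin{proof}[Proof of (1)]
Define the \emph{content} of $0\neq f=\sum_na_nt^n\in S$ by
\[
c(f)=\min_{a_n\neq0}\bigl(\dv_X(a_n)+D(n)\bigr)\in\Div(X),
\]
the minimum being taken coefficient by coefficient. Let $w_F(f)$ be the coefficient of $F$ in $c(f)$, and put $w_F(0)=\infty$. Clearly
\[
w_F(f+g)\geq\min\{w_F(f),w_F(g)\},\qquad w_F(fg)\geq w_F(f)+w_F(g).
\]
The second inequality is an equality by Gauss's argument. In each of $f$ and $g$, take the lexicographically first term on which $w_F$ is least. The product of these two terms has strictly smaller value than any other product of terms with the same multidegree. So $fg$ has a term of value $w_F(f)+w_F(g)$.

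Thus $w_F$ extends to a valuation of $L$, which on $K$ is the order of vanishing along $F$. Let $w_{(p)}$ be the $p$-adic valuation of $L$. The $w_j$, $j\in J$, are the coordinates of a homomorphism
\[
d:L^\times\longrightarrow\Div(X)\oplus\Div(S),\qquad
d(f)=c(f)+\dv_S(f)\ \text{ for }0\neq f\in S.
\]
The condition $d(f)\geq0$ says that $f\in S$ and $c(f)\geq0$, that is, that $f\in R$. Hence
\begin{equation}\label{ring}
R=\{f\in L^\times\mid d(f)\geq0\}\cup\{0\}.
\end{equation}
Restrict the $w_j$ to $Q(R)$, discard those that become trivial, and normalize the others. The resulting family shows that $R$ is a Krull domain.
\end{proof}

\begin{proof}[Proof of (2)]
Since $d(p)=c(p)+(p)$, the map $\Div(X)\to\Coker d$ is onto. Moreover, $d(f)$ lies in $\Div(X)$ exactly when $f$ is a unit $at^n$ of $S$, and then $d(f)=\dv_X(a)+D(n)$. Therefore
\begin{equation}\label{coker}
\cl(X)/\langle\overline D_1,\ldots,\overline D_r\rangle\ \simeq\ \Coker d .
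\end{equation}
Now let $Q(R)=L$. By Lemma~\ref{krull}(b) we can choose, for each prime $P$ of height one, an essential $j$ with $P_j=P$. Let
\[
\pi:\Div(X)\oplus\Div(S)\longrightarrow\Div(R)
\]
send each chosen $j$ to $P_j$ and the rest of $J$ to $0$. Then $\pi$ is onto, and $\pi\circ d=\dv_R$ because $R_{P_j}=V_j$ for the chosen $j$. So $\pi$ induces a surjection $\Coker d\to\cl(R)$. Its composite with \eqref{coker} is $\varphi$; see Remark~\ref{natural} for the explicit formula.
\end{proof}

\begin{proof}[Proof of (3)]
Let $A=D(n)$ be ample, and let $E\in\Div(X)$. The sheaf $\calo_X(E)$ is coherent, so by the definition of ampleness \cite[II.7]{Har}, $\calo_X(E+mA)$ is generated by global sections for large $m$. A non-zero section $a$ gives a monomial $u=at^{mn}$ with
\[
d(u)+E=\dv_X(a)+mA+E\geq0 .
\]
We apply this to three divisors $E$.
\begin{itemize}
\item Take $E=\min\{0,c(f)\}$, where $0\neq f\in S$. Then $u$ and $uf$ lie in $R$. Hence $Q(R)=L$.
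\item Take $E=-c(p)$. Then $(p)$ is the unique pole of $u/p$.
\item Take $E=F$, and let $a$ generate the stalk at the generic point of $F$. Then $w_F(u)=-1$, and $F$ is the unique pole of $u$.
\end{itemize}
So every $j\in J$ is the unique pole of some element of $L$. The rings $V_j$ are therefore distinct, and every $j$ is essential by Lemma~\ref{krull}(a). As $V_j=R_{P_j}$, the $P_j$ are distinct too. Thus every $j$ is chosen, and $\pi$ is bijective. Since $\pi\circ d=\dv_R$, so is $\varphi$.
\end{proof}

\begin{Remark}\label{natural}
We check that $\varphi$ is the map described in the introduction. For $j=F$, the ideal $P_j$ is \eqref{PF} by the definition of $w_F$. If its height is not one, then $\pi(F)=0$. If its height is one, then $R_{P_F}\subset V_F$ are discrete valuation rings of the same field, so they are equal and $F$ is essential.

Suppose that another essential $j$ has $P_j=P_F$. Then $w_j=w_F$. Since the $w_{(p)}$ vanish on $K^\times$, the index $j$ is a prime divisor of $X$ with the same local ring as $F$. For separated $X$ this contradicts the valuative criterion \cite[Theorem~II.4.3]{Har}. In that case no choice is involved, and $\pi(F)=P_F$.
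\end{Remark}

\begin{Remark}
Corollary~\ref{ufd} does not even require Lemma~\ref{krull}. The isomorphism \eqref{coker} was obtained without any hypothesis on $Q(R)$, so $d$ is onto when the $\overline D_i$ generate $\cl(X)$. By \eqref{ring}, $d$ then identifies the non-zero elements of $R$, modulo units, with the free commutative monoid on $J$. This is unique factorization. It is the argument given for homogeneous elements in \cite{Arz}, which the content extends to all elements.
\end{Remark}

\section{Some examples}\label{examples}

The first example illustrates the map $d$. The other two show the two ways in which $\pi$ can forget a coordinate.

\begin{Example}
Let $X=\Pp^1_k$, so that $K=k(x)$, and let $F_0$ and $F_\infty$ be the zero and the pole of $x$. Take $r=1$ and $D_1=F_\infty$. Then $R=k[t,xt]$, with $d(t)=F_\infty$ and $d(xt)=F_0$. The prime element $p=1+x^2t$ of $S$ has content
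\[
c(p)=\min\{0,\ 2F_0-F_\infty\}=-F_\infty .
\]
Hence $d(tp)=(p)$, and the prime element of $R$ belonging to the index $(p)$ is $tp=t+(xt)^2$.
\end{Example}

\begin{Example}
The following is taken from \cite[Remark~2.2]{EKW}. Blow up one point of $\Pp^2_k$ to obtain $X$, with exceptional curve $F$. Take $r=1$, and let $D_1$ be the pull-back of a line. Then $R$ is a polynomial ring in three variables and $\varphi$ is the map $\Z\to0$. Every section of $\calo_X(nD_1)$ on $X\setminus F$ extends to $X$, so no element of $L$ has $F$ as its unique pole. Accordingly $P_F$, the ideal of the blown-up point, has height two, and $F$ is not essential.
\end{Example}

\begin{Example}\label{double}
Let $B=\Z[\sqrt{-5}]$ and $b=1+\sqrt{-5}$. Then $\cl(B)=\Z/2\Z$ and $bB=\mathfrak p\mathfrak q$, where $\mathfrak p=(2,b)$ and $\mathfrak q=(3,b)$ are non-principal primes. Let $X$ be $\Spec B$ with the point $\mathfrak p$ doubled. Call the two copies $F$ and $F'$, and let $G$ be the point $\mathfrak q$.

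For $r=1$ and $D_1=0$ we get $R=B[t^{\pm1}]$. Theorem~\ref{main}(3), applied to $\Spec B$, gives $\cl(R)=\Z/2\Z$, and shows that $P_F=P_{F'}=\mathfrak pR$ and $P_G=\mathfrak qR$ have non-zero class. But $\dv_X(b)=F+F'+G$. Hence any homomorphism $\cl(X)\to\cl(R)$ sending $\overline G$ to $\overline{P_G}$ must send exactly one of $\overline F$ and $\overline{F'}$ to $0$. So on a non-separated scheme the choice in the definition of $\varphi$ cannot always be avoided.
\end{Example}

\end{document}
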